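# A short proof of Skryabin's projectivity theorem for subalgebras with semilocal central localizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skryabin proved that a residually finite dimensional Hopf algebra is a projective generator over every Hopf subalgebra with semilocal central localizations. We give a short self-contained proof of this theorem and of its two companions on coideal subalgebras. The main step uses Fitting's lemma to glue local generating systems of a module over an artinian ring. The proof needs only that the finitely generated subalgebras of the Hopf algebra are residually finite dimensional.

## 1. Introduction

Algebras are over a field $k$, and modules are right modules unless stated otherwise. An algebra is *residually finite dimensional* (RFD) if its ideals of finite codimension have zero intersection. It is *locally RFD* if every finite subset lies in an RFD subalgebra.

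A ring $A$ *has semilocal localizations* with respect to a central subring $Z$ if, for every maximal ideal $\mathfrak m$ of $Z$, the ring $A_{\mathfrak m}$ is semilocal and $\mathfrak mA_{\mathfrak m}\subseteq\operatorname{Jac}(A_{\mathfrak m})$. This holds, for example, when $A$ is module-finite over $Z$. A *right coideal subalgebra* of a Hopf algebra $H$ is a subalgebra $A$ with $\Delta(A)\subseteq A\otimes H$.

**Theorem A.** *Let $H$ be a locally RFD Hopf algebra, and let $A$ be a right coideal subalgebra having semilocal localizations with respect to a central subring $Z$.*

*(a) If $A$ is a Hopf subalgebra, then $H$ is a projective generator both as a right and as a left $A$-module.*

*(b) Suppose that $A\subseteq B\subseteq H$, where $B$ is a Hopf subalgebra with bijective antipode that is finitely generated as a right $A$-module. Then $H$ is a projective generator as a right $A$-module.*

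**Theorem B.** *Let $H$ be a locally RFD Hopf algebra, and let $A$ be a right coideal subalgebra contained in the center of a Hopf subalgebra $B$. Then $H$ is a flat right $A$-module. If $A$ is a Hopf subalgebra, then $H$ is a projective generator on both sides.*

### Previous results

For RFD $H$, Theorem A is due to Skryabin [6, Theorems 0.1 and 0.2]. For directed unions of RFD Hopf subalgebras, Theorem B is [6, Theorem 0.3]. Earlier results treated commutative $H$ (Takeuchi [10], Masuoka–Wigner [3]), finite dimensional $H$ (Nichols–Zoeller [4]), and semilocal $A$ (Skryabin [5]).

Later theorems of Skryabin assume that $H$ is RFD and is noetherian or has an artinian ring of fractions [7, 8]. In [9] he proves that weakly finite Hopf algebras are faithfully flat over commutative Hopf subalgebras, which covers the last sentence of Theorem B. He also shows there that some finiteness assumption on $H$ is necessary, even when $\dim A<\infty$. None of these later results contains Theorems 0.1 and 0.2 of [6], and I know of no proof of those theorems other than the original one.

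That proof takes about two dozen preparatory statements. It builds noncommutative substitutes $I_r(M)$, $r\in\mathbb Q$, for the Fitting ideals and studies their localization and base change [6, §§1–2]. It passes to the finite dual $H^\circ$ and uses the Camps–Dicks theorem to show that certain factor algebras of $A$ are semilocal [6, §3]. A further argument establishes finite presentation of locally free modules. The flatness theorem also uses an orbit relation on maximal ideals, a generic freeness result, and direct limits of comodule algebras [6, §§4, 6, 7].

### What is new

We replace this machinery by Lemma 1 and Proposition 2, two elementary statements about rings. The difficulty is that a module may be generated by $n$ elements locally on $\operatorname{Max}Z$ but not globally. Given a homomorphism from $A$ to an artinian ring $E$, we do not study the image of $A$, as [6] does. We decompose $E$ itself as an $(A,E)$-bimodule. By Fitting's lemma each indecomposable summand is covered by a single local generating system. The local systems therefore glue over $E$, and a length count finishes the argument.

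The same lemma proves Theorem B. Since it involves only finitely many equations, it also gives the weaker hypothesis "locally RFD". This hypothesis is strictly weaker than RFD, as the group algebra of the infinite finitary alternating group shows. We do not reprove the finer results of [6, §§4, 6] on orbits and rank functions, since they are not needed.

Several ideas are kept from [5, 6]:

- taking a fibre of maximal normalized rank and passing to $M^l$ (our Lemma 3);
- looking at the coefficients of relations, and choosing generators at two maximal ideals at once;
- the final reductions in the proofs of Theorems A(b) and B (compare [6, Lemma 5.9 and Theorem 6.4]).

No result of those papers is assumed. Besides basic facts on comodules and semisimple rings, we use Nakayama's lemma and two textbook facts [2]. First, a right artinian ring has finite length as a right module over itself. Second, an endomorphism of an indecomposable module of finite length is nilpotent or bijective (Fitting's lemma).

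## 2. A projectivity criterion

Elements of $A^n$ are columns, so endomorphisms of $A^n$ are matrices acting on the left. For a homomorphism $f\colon A^n\to M$, let $I(f)$ be the left ideal of $A$ generated by the coordinates of the elements of $\ker f$.

Call a ring *residually artinian* if its homomorphisms to right artinian rings separate its elements. Call it *locally residually artinian* if every finite subset lies in a residually artinian subring.

**Lemma 1.** *Let $A$ be a subring of a locally residually artinian ring $T$. Let $M$ be a finitely generated $A$-module such that the $T$-module $M\otimes_AT$ maps onto $T^n$. Let $f_1,\dots,f_s\colon A^n\to M$ be homomorphisms and $z_1,\dots,z_s$ central elements of $A$ with*
$$Mz_i\subseteq f_i(A^n)\ \text{ for all } i,\qquad z_1T+\dots+z_sT=T .$$
*If $a\in A$ and $d\ge0$ satisfy $az_i^d\in I(f_i)$ for all $i$, then $a=0$.*

*Proof.* Let $\psi\colon T\to E$ be a homomorphism to a right artinian ring. We show that $\psi(a)=0$. Note that $M\otimes_AE$ maps onto $E^n$ and that $\sum z_iE=E$.

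The $(A,E)$-bimodule $E$ has finite length, so it is a finite direct sum of indecomposable bimodules $V$. Left multiplication by $z_i$ is a bimodule endomorphism of $V$, hence is nilpotent or bijective. The $z_i$ commute and $\sum z_iV=V\neq0$, so they are not all nilpotent on $V$. Choose an index $i(V)$ such that $z_{i(V)}$ is bijective on $V$. For $i=i(V)$ the map
$$f_i\otimes1\colon\ V^n=A^n\otimes_AV\longrightarrow M\otimes_AV$$
is onto, because $m\otimes z_iv=mz_i\otimes v$. Taking the direct sum of these maps, we get surjections of right $E$-modules
$$E^n=\bigoplus_VV^n\longrightarrow\bigoplus_VM\otimes_AV=M\otimes_AE\longrightarrow E^n .$$
Since $E^n$ has finite length, the composite is injective. So $f_i\otimes1$ is injective on $V^n$ for $i=i(V)$.

If $y\in\ker f_i$ and $v\in V$, then $y\otimes v=(y_1v,\dots,y_nv)$ lies in the kernel of $f_i\otimes 1$, and so is zero. Thus $I(f_i)V=0$, and $aV=az_i^dV=0$. This holds for every $V$, so $\psi(a)=0$. The lemma follows when $T$ is residually artinian, which is the only case needed for RFD Hopf algebras.

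For general $T$, let $\theta\colon M\to T^n$ be the $A$-linear map induced by the given surjection. Choose a finite generating set $X$ of $M$ containing the images of the standard basis of $A^n$ under all $f_i$. The hypotheses are witnessed by finitely many equations, which express:

- each $mz_i$, for $m\in X$, as a value of $f_i$;
- each standard basis vector of $T^n$ as a $T$-combination of the vectors in $\theta(X)$;
- $1$ as an element of $\sum z_iT$;
- each $az_i^d$ as a left $A$-combination of coordinates of vectors in $\ker f_i$.

Choose a residually artinian subring $T'$ containing $a$, the $z_i$, all coefficients in these equations, and all coordinates of the vectors involved. The hypotheses then hold for $T'$, its subring $A'=A\cap T'$, the $A'$-module generated by $X$, and the restrictions of the $f_i$. Hence $a=0$. ∎

In the rest of this section $A$ has semilocal localizations with respect to $Z$, and $\mathfrak m,\mathfrak n$ denote maximal ideals of $Z$. Nakayama's lemma over $A_{\mathfrak m}$ gives:

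> **(N)** If a homomorphism to a finitely generated $A$-module is onto modulo $\mathfrak m$, then its cokernel is killed by an element of $Z\setminus\mathfrak m$.

**Proposition 2.** *Let $A$ be a subring of a locally residually artinian ring $T$, let $M$ be a finitely generated $A$-module, and let $n\ge1$. Suppose that $M/M\mathfrak m$ is generated by $n$ elements for every $\mathfrak m$, and that $M\otimes_AT$ maps onto $T^n$. Then $M$ is a projective generator, and $M_{\mathfrak m}\cong A_{\mathfrak m}^n$ for every $\mathfrak m$.*

*Proof.* Fix $\mathfrak m$ and a map $f\colon A^n\to M$ that is onto modulo $\mathfrak m$. By (N) there is $z\in Z\setminus\mathfrak m$ with $Mz\subseteq f(A^n)$. We show that $\ker f$ is also killed by an element of $Z\setminus \mathfrak m$.

For every $\mathfrak n$ there is a map $A^n\to M$ that agrees with $f$ modulo $\mathfrak m$ and is onto modulo $\mathfrak n$. If $\mathfrak n=\mathfrak m$, take $f$. Otherwise take $f+c(f'-f)$, where $f'$ is onto modulo $\mathfrak n$ and $c\in\mathfrak m$ satisfies $c\equiv1\pmod{\mathfrak n}$. By (N) the cokernel of this map is killed by an element of $Z\setminus\mathfrak n$. As $\mathfrak n$ varies, these elements generate the unit ideal of $Z$. So there are finitely many maps $f_i\colon A^n\to M$ and elements $z_i\in Z$ with
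$$(f_i-f)(A^n)\subseteq M\mathfrak m,\qquad Mz_i\subseteq f_i(A^n),\qquad\sum z_iZ=Z .$$

The image of $z(f_i-f)$ lies in $Mz\mathfrak m\subseteq f(A^n\mathfrak m)$. Hence $zf_i=fu_i$ for a matrix $u_i$ congruent to the scalar matrix $z$ modulo $\mathfrak mA$. Each $u_i$ is onto modulo $\mathfrak m$. By (N), one element $w\in Z\setminus\mathfrak m$ kills the cokernels of all the $u_i$.

Let $x\in\ker f$. For a given $i$, write $xw=u_iy$. Then $f_i(yz)=f(u_iy)=f(x)w=0$, so the coordinates of $xwz=u_i(yz)$ lie in $I(f_i)$. This holds for all $i$, and Lemma 1 with $d=0$ gives $xwz=0$.

We can therefore define a homomorphism $g\colon M\to A^n$ by $g(m)=xwz$, where $x$ is any vector with $f(x)=mz$. With $t=wz^2\in Z\setminus\mathfrak m$ we have
$$fg=t\cdot\mathrm{id}_M,\qquad gf=t\cdot\mathrm{id}_{A^n}.$$
In particular $M_{\mathfrak m}\cong A_{\mathfrak m}^n$.

Now let $\mathfrak m$ vary. The elements $t$ generate the unit ideal of $Z$, so $\sum_{j=1}^pc_jt^{(j)}=1$ for finitely many such triples $(f^{(j)},g^{(j)},t^{(j)})$ and some $c_j\in Z$. Then
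$$\sum_j c_jf^{(j)}g^{(j)}=\mathrm{id}_M,\qquad\sum_j c_jg^{(j)}f^{(j)}=\mathrm{id}_{A^n}.$$
So $M$ is a direct summand of $A^{np}$, and $A^n$ is a direct summand of $M^p$. ∎

The next lemma supplies the integer $n$. It condenses [6, Lemmas 1.6 and 2.4].

**Lemma 3.** *Let $M\ne0$ be a finitely generated $A$-module. There are integers $l,n\ge1$ and a simple artinian factor ring $R$ of $A$ such that $M^l\otimes_AR\cong R^n$ and $M^l/M^l\mathfrak m$ is generated by $n$ elements for every $\mathfrak m$.*

*Proof.* The nonzero ring $A/\mathfrak mA=A_{\mathfrak m}/\mathfrak mA_{\mathfrak m}$ is semilocal. Modulo its radical it is a finite product of simple artinian rings $R$. Let $r(\mathfrak m)$ be the largest of the corresponding rational numbers
$$\operatorname{length}(M\otimes_AR)/\operatorname{length}(R).$$
By Nakayama's lemma, $M^l/M^l\mathfrak m$ is generated by $n$ elements if and only if $r(\mathfrak m)\le n/l$.

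Given $\mathfrak m$, write $r(\mathfrak m)=n/l$. By (N), some map $A^n\to M^l$ has cokernel killed by an element $z(\mathfrak m)\in Z\setminus\mathfrak m$. If $z(\mathfrak m)\notin\mathfrak n$, this map is onto modulo $\mathfrak n$, so $r(\mathfrak n)\le r(\mathfrak m)$. Finitely many elements $z(\mathfrak m_1),\dots,z(\mathfrak m_p)$ generate the unit ideal of $Z$. Hence $r$ attains its maximum at one of the $\mathfrak m_j$.

This maximum is positive. Otherwise (N) shows that the annihilator of $M$ in $Z$ lies in no maximal ideal, so $M=0$. Write the maximum as $n/l$, and choose $R$ at which it is attained. Then $M^l\otimes_AR$ and $R^n$ have the same length, so they are isomorphic. ∎

## 3. Proof of Theorem A

In Sections 3 and 4, $H$ is a locally RFD Hopf algebra with counit $\varepsilon$ and antipode $S$.

Let $A$ be a right $H$-comodule algebra, with coaction $\rho$. An ideal $I$ is *costable* if $\rho(I)\subseteq I\otimes H$, and $A$ is *$H$-simple* if it has no nonzero proper costable ideal. A *Hopf module* is an $A$-module $M$ with a right $H$-comodule structure $\rho(m)=\sum m_{(0)}\otimes m_{(1)}$ such that $\rho(ma)=\rho(m)\rho(a)$. It is *$A$-finite* if it is finitely generated over $A$. Every Hopf module is the directed union of its $A$-finite Hopf submodules $UA$, where $U$ runs through the finite dimensional subcomodules.

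**Lemma 4.** *Let $M$ be a Hopf module. Let $\pi\colon A\to R$ be a homomorphism to a right artinian algebra such that $M\otimes_AR\cong R^n$ and $\ker\pi$ contains no nonzero costable ideal. Then $T=R\otimes H$ is locally residually artinian, $\varphi=(\pi\otimes\mathrm{id})\rho$ embeds $A$ in $T$, and $M\otimes_AT$ maps onto $T^n$.*

*Proof.* A finite subset of $T$ lies in $R\otimes H'$ for some RFD subalgebra $H'$ of $H$. The elements of $R\otimes H'$ are separated by its right artinian factor rings $R\otimes H'/J$, where $J$ runs through the ideals of finite codimension.

The algebra map $\varphi$ is colinear for the coaction $\mathrm{id}\otimes\Delta$ on $T$, so $\ker\varphi$ is a costable ideal. It lies in $\ker\pi$ because $(\mathrm{id}\otimes\varepsilon)\varphi=\pi$. Hence it is zero.

Write $\overline m$ for the image of $m\in M$ in $M\otimes_AR$, and consider the standard map (compare [10])
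$$\theta\colon M\to(M\otimes_AR)\otimes H\cong T^n,\qquad\theta(m)=\sum\overline{m_{(0)}}\otimes m_{(1)} .$$
It satisfies $\theta(ma)=\theta(m)\varphi(a)$, so it induces a $T$-linear map $M\otimes_AT\to T^n$. This map is onto because
$$\sum\theta(m_{(0)})\bigl(1\otimes S(m_{(1)})\bigr)=\overline m\otimes1 .\qquad ∎$$

**Proposition 5.** *Let $A$ be an $H$-comodule algebra with semilocal localizations, and let $M\neq0$ be a Hopf module. Then $M$ is a projective generator over $A$ in each of the following cases:*

*(i) $M$ is $A$-finite, and $MI=M$ for every nonzero costable ideal $I$;*

*(ii) $A$ is $H$-simple.*

*Proof.* (i) Take $l$, $n$ and $R=A/P$ from Lemma 3. Since $n\ge1$, we have $MP\ne M$, so $P$ contains no nonzero costable ideal. Lemma 4 and Proposition 2 now apply to the Hopf module $M^l$. Thus $M^l$, and hence $M$, is a projective generator.

(ii) By (i), every nonzero $A$-finite Hopf module is a projective generator. We pass to $M$ by the usual filtration argument [1]. Well-order the finite dimensional subcomodules $U_\alpha$ of $M$, and put $M_\alpha=\sum_{\beta<\alpha}U_\beta A$. These Hopf submodules form a continuous chain from $0$ to $M$. Each quotient $M_{\alpha+1}/M_\alpha$ is an $A$-finite Hopf module, hence is projective over $A$. Therefore
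$$M\cong\bigoplus_\alpha M_{\alpha+1}/M_\alpha\tag{1}$$
as an $A$-module, and $M$ is a projective generator. ∎

Now let $A$ be a right coideal subalgebra of $H$. It is a comodule algebra with $\rho=\Delta$, and $H$ is a Hopf module. Let $B\supseteq A$ be a Hopf subalgebra, and let $I\ne0$ be a costable ideal of $A$. Then
$$IB=B,\qquad\text{and}\qquad BI=B\ \text{ if the antipode of $B$ is bijective.}\tag{2}$$
Indeed, $\Delta(I)\subseteq(I\otimes H)\cap(B\otimes B)=I\otimes B$. The identity $x=\sum\varepsilon(x_{(1)})x_{(2)}$ shows that $\varepsilon(I)\neq0$. Choose $x\in I$ with $\varepsilon(x)=1$. Then $1=\sum x_{(1)}S(x_{(2)})\in IB$. If the antipode $S_B$ of $B$ is bijective, then also $1=\sum S_B^{-1}(x_{(2)})x_{(1)}\in BI$.

**Proof of Theorem A.** (a) By (2) with $B=A$, the algebra $A$ is $H$-simple. Proposition 5(ii) shows that $H$ is a projective generator as a right $A$-module. For the left side, apply this to the Hopf algebras $A^{\mathrm{op,cop}}\subseteq H^{\mathrm{op,cop}}$, which satisfy the same hypotheses.

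(b) By (2) and Proposition 5(i), the $A$-finite Hopf module $B$ is a generator. So $A$ is a quotient of a direct sum of copies of $B$. If $I\ne0$ is a costable ideal, the equality $BI=B$ therefore gives $AI=A$. Thus $A$ is $H$-simple, and Proposition 5(ii) applies to $H$. ∎

## 4. Proof of Theorem B

The algebra $A$ is commutative, so it has semilocal localizations with respect to $Z=A$. The last assertion is therefore a case of Theorem A(a). It remains to prove flatness.

Let $Q$ run through the maximal two-sided ideals of $B$. The center $K_Q$ of $B/Q$ is a field, and $A$ maps to $K_Q$ with prime kernel $Q\cap A$. If an ideal $\mathfrak a$ of $A$ lies in no $Q$, then $\mathfrak aB=B$, because $\mathfrak aB$ is a two-sided ideal.

**Claim.** *If $M$ is an $A$-finite Hopf module and $\mathfrak p=Q\cap A$, then $M_{\mathfrak p}$ is free over $A_{\mathfrak p}$.*

Let $n$ be the largest of the dimensions $\dim_{K_Q}(M\otimes_AK_Q)$, and suppose that it is attained at $Q_0$. Put $K=K_{Q_0}$. By (2), $Q_0\cap A$ contains no nonzero costable ideal. So Lemma 4 gives an embedding $\varphi\colon A\to T=K\otimes H$ such that $M\otimes_AT$ maps onto $T^n$.

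By Nakayama's lemma over $A_{Q\cap A}$, for each $Q$ there is a pair $(f,z)$ with
$$f\colon A^n\to M,\qquad z\in A\setminus Q,\qquad Mz\subseteq f(A^n).$$
If $n=0$, this proves the claim, so assume $n\ge1$. The ideal generated by all these elements $z$ lies in no $Q$. Hence $\sum z_ib_i=1$ for finitely many such pairs $(f_i,z_i)$ and some $b_i\in B$.

The algebra map $\Phi\colon B\to(B/Q_0)\otimes H$ induced by $\Delta$ extends $\varphi$, so $\sum\varphi(z_i)\Phi(b_i)=1$. Choose a $K$-linear retraction $\lambda\colon B/Q_0\to K$. Applying the left $T$-linear map $\lambda\otimes\mathrm{id}$ gives $\sum\varphi(z_i)T=T$. Thus Lemma 1 applies to the pairs $(f_i,z_i)$.

Now fix $Q$ and its pair $(f,z)$, and let $x\in\ker f$. For each $i$, choose matrices $u,v$ over $A$ with $zf_i=fu$ and $z_if=f_iv$. Then $f_i(vu-zz_i)=0$ and $f_i(vx)=0$. So modulo $I(f_i)$ we have $vu\equiv zz_i$ and $vx\equiv0$. Multiplying the last congruence by the adjugate of $v$ gives $\det(v)x\equiv0$, and hence
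$$z_i^nz^nx\equiv\det(u)\det(v)\,x\equiv0\pmod{I(f_i)} .$$
Lemma 1 with $d=n$ gives $z^nx=0$. So $f$ becomes an isomorphism after inverting $z\notin\mathfrak p$, which proves the claim.

Since $H$ is a directed union of $A$-finite Hopf modules, $H_{\mathfrak p}$ is flat over $A_{\mathfrak p}$ for every $\mathfrak p=Q\cap A$. Let $N'\to N$ be an injection of $A$-modules, and let $L$ be the kernel of $H\otimes_AN'\to H\otimes_AN$. Then $L_{\mathfrak p}=0$ for all these $\mathfrak p$. So the annihilator $\mathfrak a\subseteq A$ of any $\xi\in L$ lies in no $Q$, and $\mathfrak aB=B$.

Because $A$ is central in $B$, right multiplication on $H$ makes $L$ a $B$-module, extending its $A$-module structure. Therefore $\xi\in\xi\mathfrak aB=0$. Thus $L=0$, and $H$ is flat over $A$. ∎

## 5. Two complements

**Local freeness.** As in [6], the right $A_{\mathfrak m}$-module $H\otimes_AA_{\mathfrak m}$ in Theorem A is free for every $\mathfrak m$. Let $M\ne0$ be an $A$-finite Hopf module. We have shown that $M_{\mathfrak m}^l\cong A_{\mathfrak m}^n$ for all $\mathfrak m$, where $n/l$ is any way of writing the maximum in Lemma 3. For $\mathfrak m\supseteq Z\cap\ker\varepsilon$, the counit extends to $A_{\mathfrak m}$, which gives $n/l=\dim_k(M\otimes_Ak)\in\mathbb Z$. So we may take $l=1$, and every $M_{\mathfrak m}$ is free. Now apply (1) to $H$.

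**Module algebras.** The argument also proves [6, Theorem 5.6(i)]. Let $H$ be any Hopf algebra. Let $A$ be a left $H$-module algebra with semilocal localizations and with no nonzero proper $H$-stable ideal. Let $M\neq0$ be an $A$-module with a left $H$-action satisfying $h(ma)=\sum(h_{(1)}m)(h_{(2)}a)$, and assume that $M$ is the union of its finitely generated $H$-stable $A$-submodules. Then $M$ is a projective generator over $A$.

Only Lemma 4 has to be replaced. By the filtration argument and Lemma 3, we may assume the following: $M$ is generated by $m_1,\dots,m_p$, every $M/M\mathfrak m$ is generated by $n\ge 1$ elements, and $\overline M=M/MP\cong R^n$ for a simple artinian ring $R=A/P$.

The convolution algebra $T=\operatorname{Hom}(H,R)$ is residually artinian, by restriction to the finite dimensional subcoalgebras of $H$. Define
$$\varphi\colon A\to T,\quad\varphi(a)(h)=\overline{ha},\qquad\qquad\theta\colon M\to\operatorname{Hom}(H,\overline M)\cong T^n,\quad\theta(m)(h)=\overline{hm}.$$
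The kernel of the algebra map $\varphi$ is an $H$-stable ideal contained in $P$, so it is zero. Also $\theta(ma)=\theta(m)\varphi(a)$.

Given $m\in M$, choose linear maps $\zeta_j\colon H\to A$ with $S(h)m=\sum_jm_j\zeta_j(h)$, as in the proof of [6, Lemma 5.1]. Then
$$\varepsilon(h)m=\sum h_{(1)}\bigl(S(h_{(2)})m\bigr)=\sum_j\sum\,(h_{(1)}m_j)\bigl(h_{(2)}\zeta_j(h_{(3)})\bigr).$$
So the function $h\mapsto\varepsilon(h)\overline m$ lies in $\sum_j\theta(m_j)T$. These functions include a $T$-basis of $\operatorname{Hom}(H,\overline M)$. Hence $M\otimes_AT$ maps onto $T^n$, and Proposition 2 applies.
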